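\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
{\theorembodyfont{\rmfamily}\newtheorem{Rem}{Remark}[section]}
\numberwithin{equation}{section}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}
\newcommand{\B}{{\cal B}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\noindent P r o o f.}{\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of the pointwise estimates for Green's matrix
of the mixed Stokes problem in a polyhedral cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Key words}: Stokes system, Green's matrix, edge singularities, dilations

\noindent{\bf MSC (2020)}: 35J08, 35J57, 35Q30}

\begin{abstract}
The estimates of Maz'ya and Rossmann for Green's matrix of the Stokes system with mixed
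boundary conditions in a polyhedral cone are derived from one local compactness lemma.
The behaviour at the edges comes from the spectral decomposition of a compact dilation
operator. All relative positions of the two arguments are covered by a single inequality.
Neither weighted spaces of higher order nor Green's matrices of the Stokes system in the
half-space or the dihedron are used.
\end{abstract}

\section{Introduction}

Let $\K\subset{\mathbb R}^3$ be a polyhedral cone. The subject of this paper is Green's
matrix $(G_{i,j}(x,\xi))_{i,j=1}^4$ of the system
\begin{equation}\label{stokes}
-\Delta u+\nabla p=f,\qquad -\nabla\cdot u=g
\end{equation}
when every side of $\K$ has a type $d\in\{0,1,2,3\}$ and carries the corresponding condition
\begin{equation}\label{bc}
\begin{array}{ll}
d=0:\quad u=0, & d=1:\quad u_\tau=0,\ \ -p+2\varepsilon_{n,n}(u)=0,\\[1mm]
d=2:\quad u_n=0,\ \ \varepsilon_{n,\tau}(u)=0,\qquad & d=3:\quad -pn+2\varepsilon(u)n=0.
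\end{array}
\end{equation}
We write $\varepsilon(u)$ for the symmetric gradient and $n$ for the outer normal. The
subscripts mark the normal and tangential parts of $u$ and of $\varepsilon(u)n$.

The Dirichlet problem was treated by Maz'ya and Plamenevski\u{\i} \cite{mp}, and the general
case by Maz'ya and Rossmann \cite[Theorems 4.5 and 4.6]{mr}; see also the monograph
\cite{book}. The proof in \cite{mr} starts from a regularity theory of arbitrary order in
two scales of spaces with edge weights. It then passes from explicit Green's matrices in the
half-space to the dihedron, and from the dihedron to the cone. We know of no other approach
to the full result.

Our aim is a direct proof of these two theorems. The estimates of $G$ contained in them
are special cases of the inequality
\begin{equation}\label{main}
|\partial_x^\alpha\partial_\xi^\gamma G_{i,j}(x,\xi)|\le
c\,\Big(\frac{|x|}{|\xi|}\Big)^{s+1/2}\,w_{|\alpha|+\delta_{i,4}}(x,a)\,
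w_{|\gamma|+\delta_{j,4}}(\xi,b),
\end{equation}
where
\begin{equation}\label{w}
w_m(x,a)=a^{-m-1/2}\prod_k\min\Big(1,\frac{r_k(x)}a\Big)^{\sigma_k(m)} .
\end{equation}
Here $a\le|x|/4$ and $b\le|\xi|/4$ are the radii of disjoint neighborhoods of $x$ and $\xi$,
and $r_k$ is the distance to the $k$-th edge. The exponents $\sigma_k(m)$ are determined by
a plane problem (see (\ref{sigma1}), (\ref{sigma2})). The number $s$ runs through an interval
$(\Lambda_-,\Lambda_+)$ determined by the vertex.

Section 2 deals with the edges. On the space of finite energy solutions near an edge point,
dilation is a compact operator. Hence every such solution is a finite sum of
power-logarithmic solutions plus a remainder of prescribed decay. Differentiation along the
edge shows that the power-logarithmic solutions of low degree are polynomials, and this gives
the pointwise bounds. In Section 3 the same compactness lemma yields solvability in energy
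spaces with the weight $|x|^\beta$. Then (\ref{main}) follows by using the local bound once
in $x$ and once in $\xi$. The representation of the last row and column of $G$ as a
divergence is obtained from the Neumann function of the Laplacian.

Several ideas are borrowed. The spectral analysis of a compact semigroup on a space of
solutions goes back to Lax \cite{lax}, who considered translations in a half-cylinder.
For the Dirichlet condition, the power-logarithmic solutions in a dihedron were described
by Kozlov and Maz'ya \cite{km}. Deducing regularity from a Liouville theorem is a familiar
method; see \cite{cfpv} for a recent application to corners. The count of coefficients in
Lemma \ref{liouville} is taken from \cite[Section 2.9]{mr}. Section 3.2 combines
Kondrat'ev's use of the Mellin transform \cite{kon} with Agmon's way of getting resolvent
bounds from a priori estimates \cite{agmon}. The duality argument for $G$ occurs in
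\cite{mp,mr}. We carry it out in the scale-invariant norm used by Hofmann and Kim \cite{hk}
and, for Stokes systems, by Choi, Dong and Kim \cite{cdk,cd}.

Two statements in the arXiv text of \cite{mr} are false as printed and are proved here in
corrected form. One is the value of the edge exponent when both adjoining sides have type 1,
or both have type 2, and the angle lies strictly between $\pi/2$ and $\pi$. The other is the
integral representation of solutions, which needs a condition at the vertex.
Remark \ref{counter} gives the counterexamples. All other assertions of the two theorems are
obtained in full.

\section{The problem in a dihedron}

Let $\D=\{x=(x',x_3):\ 0<\varphi<\theta\}$, where $r,\varphi$ are the polar coordinates of
$x'$ and $0<\theta\le2\pi$. The types of the two sides are $d^+$ and $d^-$. We put
$\D_R=\{x\in\D:|x|<R\}$. The two banks of a slit always count as different sides.
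Functions are complex-valued, and all pairings are bilinear.

\subsection{Notation and classical facts}

The components of a pair $U=(u,p)$ are denoted by $U_1,\dots,U_4$. For $V=(v,q)$ let
\[
\B(U,V)=\int\big(2\varepsilon(u):\varepsilon(v)-p\,\nabla\cdot v-q\,\nabla\cdot u\big)\,dx .
\]
This form is symmetric. We write $LU$ for the functional $\B(U,\cdot)$. Inside the domain,
$LU=(-\Delta u-\nabla\nabla\cdot u+\nabla p,\,-\nabla\cdot u)$, so that (\ref{stokes}) reads
$LU=(f+\nabla g,g)$.

A pair is {\em admissible} if $u=0$, $u_\tau=0$, $u_n=0$ on the sides of type $0,1,2$,
respectively. For a bounded subdomain $\omega$ of $\D$ or $\K$, let $E(\omega)$ be the space
of admissible pairs on $\omega$ with finite norm
\[
\|U\|_\omega=\|\nabla u\|_{L_2(\omega)}+\|u\|_{L_6(\omega)}+\|p\|_{L_2(\omega)} .
\]
A {\em test pair} is an element of $E(\omega)$ which vanishes near the closure of that part
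of $\partial\omega$ which does not lie on the sides. The norm of a functional on the test
pairs is denoted by $\|\cdot\|_\omega^*$. We call $U\in E(\omega)$ a {\em null solution} if
$\|LU\|_\omega^*=0$. An edge has capacity zero, so it suffices to check this away from the
edges. The dilations
\begin{equation}\label{scale}
(T_tU)(x)=\big(u(tx),\,t\,p(tx)\big),\qquad \|T_tU\|_\omega=t^{-1/2}\|U\|_{t\omega},
\end{equation}
take null solutions to null solutions.

We use two classical facts, neither of which concerns edge singularities.

\medskip\noindent
(K) {\em The inequalities of Korn and Ne\v{c}as} (see \cite{necas,adm}). Let the bounded
domain $\omega$ be a finite union of Lipschitz domains. If $u\in H^1(\omega)^3$ and
$p\in L_2(\omega)$ vanish in a fixed ball contained in $\omega$, then
$\|u\|_{H^1}\le c\|\varepsilon(u)\|_{L_2}$ and $\|p\|_{L_2}\le c\|\nabla p\|_{H^{-1}}$.
The theorems of Sobolev and Rellich also hold in such domains.

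\medskip\noindent
(R) {\em Regularity at a flat boundary} (see \cite{adn}). The operator $L$ is hypoelliptic,
with the usual interior estimates. Let $\omega$ be the intersection of the ball $B(x,a)$
with a half-space which contains $x$ and whose boundary has one of the four types. Suppose
that $U\in E(\omega)$ and $\B(U,V)=\int gq\,dx$ for all test pairs, where $g$ is smooth.
Then $U$ is smooth up to the flat boundary, satisfies (\ref{bc}) there, and
\[
|\partial^\alpha U_i(x)|\le c\,a^{-|\alpha|-\delta_{i,4}}\Big(a^{-1/2}\|U\|_\omega
+\sum_{|\nu|\le|\alpha|+2}a^{1+|\nu|}\sup_\omega|\partial^\nu g|\Big).
\]

\subsection{A compactness lemma}

In the next lemma either $\omega=\D_1$ and $\omega'=\D_{1/2}$, or $\omega$ and $\omega'$ are
the shells $\{x\in\K:1/2<|x|<4\}$ and $\{x\in\K:1<|x|<2\}$.

\begin{Le}\label{compact}
{\em 1)} A bounded sequence $U^l$ in $E(\omega)$ with $\|LU^l\|_\omega^*\to0$ has a
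subsequence which converges in $E(\omega')$.

{\em 2)} If $U$ is a null solution in $\D_1$, then $\partial_{x_3}U$ is a null solution in
$\D_{1/2}$, and $\|\partial_{x_3}U\|_{\D_{1/2}}\le c\|U\|_{\D_1}$.
\end{Le}

\begin{pf}
Let $U$ first be a test pair vanishing in a fixed ball in $\omega$. Testing with
$(\bar u,-\bar p)$ and taking real parts gives
$2\|\varepsilon(u)\|_{L_2}^2\le\|LU\|_\omega^*\|U\|_\omega$. Testing with $(v,0)$,
$v\in C_0^\infty(\omega)^3$, gives
$\|\nabla p\|_{H^{-1}}\le c(\|LU\|_\omega^*+\|\varepsilon(u)\|_{L_2})$. By (K),
\begin{equation}\label{energy}
\|U\|_\omega\le c\,\|LU\|_\omega^* .
\end{equation}
Now fix a smooth $\chi$ equal to $1$ on $\omega'$ and to $0$ near the spherical part of
$\partial\omega$. For all $U,V\in E(\omega)$,
\begin{equation}\label{comm}
\B(\chi U,V)=\B(U,\chi V)+{\cal C}(U,V)-{\cal C}(V,U),
\end{equation}
where
\[
{\cal C}(U,V)=\int(2\varepsilon(v)-qI):(u\otimes\nabla\chi)\,dx,\qquad
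|{\cal C}(U,V)|\le c\,\|u\|_{L_2(\omega)}\|V\|_\omega .
\]

1) By Rellich's theorem, $U\mapsto{\cal C}(U,\cdot)$ is a compact operator from $E(\omega)$
to its dual. So is its transpose. By (\ref{comm}), a subsequence of $L(\chi U^l)$ is a Cauchy
sequence. By (\ref{energy}), the same subsequence of $\chi U^l$ converges.

2) Let $D_h$ be the difference quotient in $x_3$ with small step $h$, and let $V$ be a test
pair, extended by zero. By (\ref{comm}),
\[
\B(D_h(\chi U),V)=-{\cal C}(U,D_{-h}V)+{\cal C}(D_{-h}V,U).
\]
In the first term we move the difference quotient to $u\otimes\nabla\chi$. In the second we
use $\|D_{-h}v\|_{L_2}\le\|\nabla v\|_{L_2}$. Both terms are then bounded by
$c\|U\|_\omega\|V\|_\omega$. Thus (\ref{energy}) gives
$\|D_h(\chi U)\|_\omega\le c\|U\|_\omega$, and we pass to the weak limit.
\end{pf}

\subsection{Power-logarithmic solutions}

A number $\lambda$ is an eigenvalue of the pencil $A$ of the plane problem if the homogeneous
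problem (\ref{stokes}), (\ref{bc}) in $\D$ has a solution
\[
W_0=\big(r^\lambda a(\varphi),\,r^{\lambda-1}b(\varphi)\big)\ne0
\]
with smooth $a$, $b$. It is {\em semisimple} if no solution has the form $W_1+W_0\log r$ with
$W_0\ne0$ and $W_1$ both of this kind. Let $\lambda_1$ be an eigenvalue with least positive
real part. We denote by $\mu$ the least positive real part of an eigenvalue, {\em where the
eigenvalue $1$ is left out if it is semisimple}. Thus $\mu\ge\re\lambda_1$.

Let $H_\lambda$ be the space of all $U$ which are null solutions in every $\D_R$ and for
which $t^{-\lambda}T_tU$ is a polynomial in $\log t$. The coefficients of this polynomial are
linear combinations of dilates of $U$, hence null solutions as well.

\begin{Le}\label{liouville}
{\em 1)} If $\re\lambda<\mu$, then all elements of $H_\lambda$ are polynomials.

{\em 2)} If $\re\lambda<\re\lambda_1$ and $0$ is not an eigenvalue of $A$, then
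$H_\lambda=\{0\}$.
\end{Le}

\begin{pf}
Consider first a nonzero $W=(w,q)\in H_\lambda$ which does not depend on $x_3$. The leading
coefficient of $t^{-\lambda}T_tW$ shows that $\lambda$ is an eigenvalue. The functions
$\nabla w$ and $q$ have the form $r^{\lambda-1}\sum c_l(\varphi)\log^lr$ and are square
integrable near the edge. For $\re\lambda\le0$ they must therefore vanish, so $W$ is constant
and $\lambda=0$.

If $0<\re\lambda<\mu$, then $\lambda=1$ is semisimple. Hence $W$ contains no logarithms, since
otherwise the second highest coefficient of $t^{-1}T_tW$ would have the form $W_1+W_0\log r$.
Now $q$ and $\partial_{x_1}w_2-\partial_{x_2}w_1$ are conjugate harmonic functions independent
of $r$, so they are constant. Thus $w$ is harmonic and homogeneous of degree $1$ in $x'$,
that is, linear. This proves both assertions for pairs independent of $x_3$.

In general, (\ref{scale}) with $t\to0$ shows that $H_\lambda=\{0\}$ for $\re\lambda<-1/2$.
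By Lemma \ref{compact}, $\partial_{x_3}$ maps $H_\lambda$ into $H_{\lambda-1}$. We argue by
induction from $\lambda-1$ to $\lambda$. Assertion 2) follows at once.

For 1), let $U\in H_\lambda$. The derivative $\partial_{x_3}U$ is a polynomial, and it is
enough to find a polynomial $P\in H_\lambda$ with $\partial_{x_3}P=\partial_{x_3}U$. If
$\lambda$ is not a positive integer, then $\partial_{x_3}U=0$ and we take $P=0$.

If $\lambda=1$, then $\partial_{x_3}U=(c,0)$ with an admissible constant vector $c=(c',c_3)$.
We take
\[
P=\big(x_3c-(c'\cdot x')e_3-\tfrac12c_3\,(x',0),\ -c_3\big).
\]
Its velocity is divergence free. Its stress tensor is $3c_3\,e_3\otimes e_3$, so the traction
on the sides is zero. On a side, the terms added to $x_3c$ are tangential, and they vanish if
$c$ is a multiple of $n$. Hence $P$ is admissible.

Let $\lambda=l\ge2$, and insert $\int_0^{x_3}\partial_{x_3}U\,dx_3$ into the left-hand sides
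of (\ref{stokes}), (\ref{bc}). The result is independent of $x_3$. It consists of three
homogeneous polynomials in $x'$ of degree $l-2$, one of degree $l-1$, and three monomials in
$r$ on each side. Such data form a space of dimension $3(l-1)+l+6=4l+3$. The pairs of
homogeneous polynomials in $x'$ of degrees $l$ and $l-1$ form a space of the same dimension
$3(l+1)+l$. The problem maps the second space injectively into the first, because $l$ is not
an eigenvalue. So the map is onto, and subtracting a suitable pair gives $P$.
\end{pf}

\subsection{Pointwise estimates near the edge}

Fix a small $\epsilon>0$. For integer $m\ge0$ we put
\begin{equation}\label{sigma1}
\sigma(m)=\min(0,\mu-m-\epsilon).
\end{equation}
If $0$ is not an eigenvalue of $A$ and $m<\re\lambda_1$, one may take instead
\begin{equation}\label{sigma2}
\sigma(m)=\re\lambda_1-m-\epsilon .
\end{equation}

\begin{Th}\label{edge}
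Every null solution $U$ in $\D_1$ satisfies
\[
|\partial^\alpha U_i(x)|\le c\,r^{\sigma(|\alpha|+\delta_{i,4})}\,\|U\|_{\D_1}
\quad\mbox{for } x=(x',0)\in\D,\ r\le1/2 .
\]
\end{Th}

\begin{pf}
The null solutions in $\D_1$ form a Banach space $X$, on which $T_t$, $0<t\le1$, is a strongly
continuous multiplicative semigroup. By Lemma \ref{compact}, $T_{1/2}$ is compact. Let
$s=\mu-\epsilon$. The Riesz--Schauder theory gives a decomposition $X=Y\oplus Z$, where $Y$ is
the finite-dimensional spectral subspace of $T_{1/2}$ for the eigenvalues of modulus at least
$2^{-s}$, and the spectral radius on $Z$ is less than $2^{-s}$. Both subspaces are invariant
under all $T_t$. By the spectral radius formula,
\begin{equation}\label{decay}
\|T_tV\|_{\D_1}\le c\,t^s\|V\|_{\D_1}\quad\mbox{for }V\in Z,\ 0<t\le1 .
\end{equation}

On $Y$ we have $T_t=t^M$ with a matrix $M$ whose eigenvalues satisfy $\re\lambda\le s$. The
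identity $U=T_t(t^{-M}U)$ extends each $U\in Y$ to $\D_{1/t}$, consistently in $t$, and so to
all of $\D$. The generalized eigenvectors of $M$ then become elements of the spaces
$H_\lambda$. By Lemma \ref{liouville}, $Y$ consists of polynomials.

Write $U=P+V$ with $P\in Y$ and $V\in Z$. The derivatives of $P$ are bounded by
$c\|U\|_{\D_1}$. We apply (R) to $T_tV$ at the point $x/t$, where $t=2r$. This point has
distance $1/2$ from the edge, and (\ref{decay}) gives
$r^{|\alpha|+\delta_{i,4}}|\partial^\alpha V_i(x)|\le c\,r^s\|U\|_{\D_1}$. This proves the
estimate with (\ref{sigma1}). For (\ref{sigma2}) we take $s=\re\lambda_1-\epsilon$; then
$Y=\{0\}$.
\end{pf}

\subsection{The eigenvalue $\lambda=1$}

This subsection serves only to compare $\mu$ with the exponent of \cite{mr}. Let $\lambda_2$
be an eigenvalue with least real part greater than $1$. The exponent in \cite{mr} is
$\re\lambda_2$ in the cases
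\begin{itemize}
\item[(a)] $d^+=d^-\in\{0,3\}$ and $\theta<\pi$,
\item[(b)] $|d^+-d^-|=2$ and $\theta<\pi/2$,
\item[(c)] $d^+=d^-\in\{1,2\}$ and $\theta\le\pi/2$,
\end{itemize}
and in the case refuted in Remark \ref{counter}. Otherwise it is $\re\lambda_1\le\mu$.

\begin{Le}\label{one}
In the cases {\em (a)--(c)} we have $\mu=\re\lambda_2$.
\end{Le}

\begin{pf}
We use the known characteristic equations of the plane problem (see \cite{os}). Put
$\vartheta=\theta$ in case (a) and $\vartheta=2\theta$ in case (b). Every eigenvalue is then
an integer multiple of $\pi/\vartheta$ or a root of
$\sin\lambda\vartheta=\pm\lambda\sin\vartheta$. For $\lambda=a+ib$ with $0<a\le1$,
\[
|\sin\lambda\vartheta|^2=\sin^2a\vartheta+\sinh^2b\vartheta\ge|\lambda|^2\sin^2\vartheta,
\]
with equality only if $\lambda=1$. In case (c) every eigenvalue is $l\pi/\theta$ or
$l\pi/\theta\pm1$ with integer $l$. So in all cases the strip $0<\re\lambda\le1$ contains no
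eigenvalue other than $1$.

Let $(u,p)=W_1+W_0\log r$ be a solution with $\lambda=1$. We have to show that $W_0=0$.
In case (c) with $\theta=\pi/2$ we reflect in both sides, taking $u_n$ odd and $u_\tau,p$
even for type 2, and the opposite parities for type 1. This gives a solution of locally
finite energy in ${\mathbb R}^3$. It is smooth, so $W_0=0$.

In the remaining cases the third component of $W_0$ is zero, being a linear function with
Dirichlet or Neumann conditions on the sides (of the same kind if $\theta\ge\pi/2$). The
plane part of $u$ has a stream function $\psi=r^2(f(\varphi)+g(\varphi)\log r)$, with
$u_r=-r^{-1}\partial_\varphi\psi$ and $u_\varphi=\partial_r\psi$. Write $p=p_1+p_0\log r$.
The equations $r\partial_rp=-\partial_\varphi\Delta\psi$ and
$\partial_\varphi p=r\partial_r\Delta\psi$ say that $p_0$ is constant and
\[
g'''+4g'=0,\qquad f'''+4f'+4g'=-p_0,\qquad p_1'=g''+4g .
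\]
The boundary conditions are
\[
\begin{array}{llll}
f'=g'=0 & (\mbox{types }0,1),\qquad & g''=0,\ f''=2g & (\mbox{types }2,3),\\
f=g=0 & (\mbox{types }0,2), & p_0=2g',\ p_1=2f'+2g' & (\mbox{types }1,3).
\end{array}
\]
Call a function $h$ on $(0,\theta)$ {\em special} if $h''+4h$ is constant,
$\int h\,d\varphi=0$, $h=0$ at the ends of type $0$ or $3$, and $h'=0$ at the ends of type
$1$ or $2$. Then $\int|h'|^2=4\int|h|^2$. By Wirtinger's inequality,
$\int|h'|^2\ge(\pi/\theta)^2\int|h|^2$. In case (a), where $h(0)=h(\theta)$, the constant
improves to $(2\pi/\theta)^2$. So every special function is zero.

If $d^\pm$ are even, then $g'$ is special, so $g=0$. Then $f'$ is special, so $p_0=0$.
If $d^\pm$ are odd, then $g''$ is special, so $g$ is constant and $p_0=0$. Then $h=f''-2g$ is
special, its integral being $\frac12\int(p_1'-4g)\,d\varphi=0$. Since $h''+4h=-8g$, we get
$g=0$. In both cases $W_0=0$.
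\end{pf}

\section{The problem in a polyhedral cone}

Let $\K=\{x:x/|x|\in\Omega\}$, where $\Omega$ is a spherical polygon. We write $\rho=|x|$,
denote by $r_k(x)$ the distance to the edge $M_k$, and put $r(x)=\min_kr_k(x)$. The
quantities $\mu$ and $\sigma(m)$ for the dihedron at $M_k$ are denoted by $\mu_k$ and
$\sigma_k(m)$. Let $\K(x,a)$ be the component of $\K\cap B(x,a)$ which contains $x$. The
sign $\asymp$ stands for a two-sided estimate with constant factors.

\subsection{Local estimates}

\begin{Le}\label{local}
If $0<a\le|x|/4$ and $U$ is a null solution in $\K(x,a)$, then, with $w_m$ as in
{\em (\ref{w})},
\[
|\partial^\alpha U_i(x)|\le c\,w_{|\alpha|+\delta_{i,4}}(x,a)\,\|U\|_{\K(x,a)} .
\]
\end{Le}

\begin{pf}
Let $\kappa>0$ be small, depending only on $\K$. Suppose that $r_k(x)\le\kappa a$ for some
$k$, and let $z$ be the point of $M_k$ nearest to $x$. Then $\K\cap B(z,2\kappa a)$ lies in
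$\K(x,a)$ and is congruent to $\D_{2\kappa a}$. The factors in (\ref{w}) which belong to the
other edges are comparable to $1$. So Theorem \ref{edge} and (\ref{scale}) give the result.
If $r(x)>\kappa a$, then the whole product in (\ref{w}) is comparable to $1$, and we apply
(R) with a radius comparable to $a$.
\end{pf}

\subsection{Existence of weak solutions}

Let $E_\beta$ be the space of admissible pairs on $\K$ with finite norm
\[
\|U\|_{E_\beta}=\Big(\int_\K\rho^{2\beta}\big(|\nabla u|^2+\rho^{-2}|u|^2+|p|^2\big)\,dx\Big)^{1/2}.
\]
This is the norm of $W^1_{\beta,0}(\K)^3\times W^0_{\beta,0}(\K)$ in \cite{mr}. The operator
$L$ maps $E_\beta$ continuously into $E_{-\beta}^*$. Sobolev's inequality and scaling give
\begin{equation}\label{shell}
\|U\|_\omega\le c\,R^{-\beta}\|U\|_{E_\beta}\quad\mbox{if }\omega\subset\{x\in\K:R/2<|x|<2R\}.
\end{equation}
The constant does not depend on the size of $\omega$. This is the purpose of the $L_6$ norm.

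Let $H$ be the space of admissible pairs $\Phi=(\phi,\phi_4)\in H^1(\Omega)^3\times L_2(\Omega)$,
and put $\Phi^\lambda=(\rho^\lambda\phi,\rho^{\lambda-1}\phi_4)$. The quadratic pencil
$\A(\lambda):H\to H^*$ is defined by
\[
\langle\A(\lambda)\Phi,\Psi\rangle=\frac1{\log2}\,\B(\Phi^\lambda,\Psi^{-1-\lambda}),
\]
where the integration is over $1<\rho<2$. Its transpose is $\A(-1-\lambda)$. We use on $H$
the norms
\[
\|\Phi\|_\lambda^2=\|\phi\|_{H^1}^2+|\lambda|^2\|\phi\|_{L_2}^2+\|\phi_4\|_{L_2}^2,
\]
and on $H^*$ the dual norms $\|\cdot\|_\lambda^*$. In these norms $\A(\lambda)$ is uniformly
bounded as long as $\re\lambda$ is bounded. The Mellin transform of a pair is
$\hat V(\lambda)=\int_0^\infty\rho^{-\lambda-1}(v,\rho q)\,d\rho$. If $V$ is a test pair in a
shell, integration by parts in $\rho$ gives
\begin{equation}\label{mellin}
\B(\Phi^\lambda,V)=\langle\A(\lambda)\Phi,\hat V(-1-\lambda)\rangle .
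\end{equation}

\begin{Le}\label{pencil}
Suppose that the numbers $z_l$ have bounded real parts, $\|\Phi_l\|_{z_l}=1$, and
$\|\A(z_l)\Phi_l\|_{z_l}^*\to0$. Then a subsequence of $z_l$ converges to an eigenvalue
of $\A$.
\end{Le}

\begin{pf}
Let $U^l=(u^l,p^l)=\Phi_l^{z_l}$, and let $\omega,\omega'$ be the shells of Lemma
\ref{compact}. Then $\|U^l\|_\omega\asymp\|U^l\|_{\omega'}\asymp1$. For test pairs we have
$\|\hat V(-1-z_l)\|_{z_l}\le c\|V\|_\omega$, so $\|LU^l\|_\omega^*\to0$ by (\ref{mellin}).
Hence a subsequence of $U^l$ has a nonzero limit in $E(\omega')$. The corresponding $z_l$ are
bounded. Indeed,
\[
U^l=z_l^{-1}\big(\rho\partial_\rho u^l,\ \rho\partial_\rho p^l+p^l\big)
\]
tends to zero in the sense of distributions if $|z_l|\to\infty$. So we may assume that
$z_l\to z$. Then $\Phi_l$ converges in $H$ to some $\Phi\ne0$, and $\A(z)\Phi=0$.
\end{pf}

In particular, the eigenvalues in a closed vertical strip of finite width form a compact set.
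From now on we assume that a line $\re\lambda=-\beta_0-1/2$ contains no eigenvalue of $\A$.
It then lies in a maximal open strip $\Lambda_-<\re\lambda<\Lambda_+$ without eigenvalues.
Below, $\beta$ denotes any number such that
\[
s=-\beta-1/2\in(\Lambda_-,\Lambda_+).
\]

\begin{Th}\label{solve}
{\em 1)} The operators $L:E_\beta\to E_{-\beta}^*$ and $L:E_{-\beta}\to E_\beta^*$ are
isomorphisms.

{\em 2)} For $h\in C_0^\infty(\K)^4$, the solution $U\in E_\beta$ of $LU=h$ does not depend
on $\beta$.
\end{Th}

\begin{pf}
By Lemma \ref{pencil}, $\|\Phi\|_\lambda\le c\|\A(\lambda)\Phi\|_\lambda^*$ uniformly on every
closed substrip of finite width. For large $|\operatorname{Im}\lambda|$ the transpose
$\A(-1-\lambda)$ is injective too, so $\A(\lambda)$ is invertible there. By the method of
continuity it is invertible in the whole strip. Consequently, the line
$\re\lambda=\beta-1/2$ is also free of eigenvalues.

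By Parseval's equality, the Mellin transform identifies $E_\beta$ with the space of
$H$-valued functions on the line $\re\lambda=s$ such that
$\int\|\hat U(\lambda)\|_\lambda^2\,|d\lambda|<\infty$. Moreover,
\[
\B(U,V)=\frac1{2\pi}\int_{\re\lambda=s}
\langle\A(\lambda)\hat U(\lambda),\hat V(-1-\lambda)\rangle\,|d\lambda|
\quad\mbox{for }U\in E_\beta,\ V\in E_{-\beta}.
\]
Thus $L$ acts on $E_\beta$ as multiplication by $\A(\lambda)$, and it is an isomorphism. The
second operator in 1) is the transpose of the first.

In 2) we have $\hat U(\lambda)=\A(\lambda)^{-1}h_\lambda$, where
$\langle h_\lambda,\Psi\rangle=\int h\cdot\Psi^{-1-\lambda}\,dx$. This function is holomorphic
in the strip and decreases rapidly as $|\operatorname{Im}\lambda|\to\infty$. By Cauchy's
theorem, its inverse transform does not depend on the line of integration.
\end{pf}

\subsection{Construction of Green's matrix}

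Let $e_1,\dots,e_4$ be the unit vectors of ${\mathbb C}^4$. By a Green's matrix of weight
$\beta$ we mean a matrix whose columns $G_j(\cdot,\xi)$ have the following properties for
every $\xi\in\K$.
\begin{itemize}
\item They solve (\ref{stokes}) with $(f,g)=\delta(\cdot-\xi)e_j$ in the sense of
distributions.
\item They are null solutions near every boundary point except the vertex.
\item $(1-\chi)G_j(\cdot,\xi)\in E_\beta$ whenever $\chi\in C_0^\infty(\K)$ equals $1$ near
$\xi$.
\end{itemize}
By (R), one may equally use the cut-off functions of \cite{mr}, whose supports can meet the
sides. We put $\tilde G_{i,j}=G_{i,j}-\delta_{i,4}\delta_{j,4}\,\delta(x-\xi)$. The first
property then becomes $L\tilde G_j(\cdot,\xi)=\delta(\cdot-\xi)e_j$.

\begin{Th}\label{green}
{\em 1)} There is exactly one Green's matrix $G$ of weight $\beta$, and it is the same for
all $s\in(\Lambda_-,\Lambda_+)$. It is smooth for $x,\xi\in\K$, $x\ne\xi$, and
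\[
G_{i,j}(tx,t\xi)=t^{-1-\delta_{i,4}-\delta_{j,4}}G_{i,j}(x,\xi)\quad\mbox{for }t>0 .
\]

{\em 2)} The matrix $G(\xi,x)^t$ is the Green's matrix of weight $-\beta$.

{\em 3)} If $U=(u,p)\in C_0^\infty(\bar\K)^4\cap E_\beta$ satisfies {\em (\ref{stokes})} and
{\em (\ref{bc})}, then
\[
U_i(x)=-\delta_{i,4}\,g(x)+\int_\K\Big(\sum_{j=1}^3(f_j+\partial_{\xi_j}g)(\xi)\,G_{i,j}(x,\xi)
+g(\xi)\,G_{i,4}(x,\xi)\Big)\,d\xi .
\]
\end{Th}

\begin{pf}
1) The operator $L$ has the classical fundamental matrix ${\cal E}(z)={\cal E}(-z)^t$, where
for $i,j\le3$
\[
{\cal E}_{i,j}=\frac1{8\pi}\Big(\frac{\delta_{i,j}}{|z|}+\frac{z_iz_j}{|z|^3}\Big),\qquad
{\cal E}_{4,j}=-{\cal E}_{j,4}=\frac{z_j}{4\pi|z|^3},\qquad {\cal E}_{4,4}=-2\delta(z).
\]
With $\chi$ as above, $h_j=\delta(\cdot-\xi)e_j-L(\chi{\cal E}_j(\cdot-\xi))$ belongs to
$C_0^\infty(\K)^4$. Let $R_j\in E_\beta$ solve $LR_j=h_j$, and put
\begin{equation}\label{def}
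\tilde G_j(\cdot,\xi)=\chi\,{\cal E}_j(\cdot-\xi)+R_j .
\end{equation}
This defines a Green's matrix, which is independent of $\beta$ by Theorem \ref{solve}. The
difference of two Green's matrices is smooth at $\xi$. Its columns therefore lie in the kernel
of $L$ in $E_\beta$ and vanish. Uniqueness implies the homogeneity. The same $\chi$ can be used
for all nearby $\xi$. Then $h_j$ and $R_j\in E_\beta$ depend smoothly on $\xi$, and by the
interior estimates $\tilde G(x,\xi)-{\cal E}(x-\xi)$ is smooth in $\K\times\K$.

2) Let $V\in E_{-\beta}$, and suppose that the functional $F=LV$ is given by a smooth function
near $\xi$. Choosing $\chi$ with small support, we can apply $F$ to both terms of (\ref{def}).
The first gives $V_j(\xi)-\int h_j\cdot V\,dx$, and the second gives
$\B(R_j,V)=\int h_j\cdot V\,dx$. Hence
\begin{equation}\label{dual}
V_j(\xi)=F\big(\tilde G_j(\cdot,\xi)\big).
\end{equation}
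The same holds for the Green's matrix $G'$ of weight $-\beta$, with $E_\beta$ in place of
$E_{-\beta}$. Let $U\in E_\beta$ and $V\in E_{-\beta}$ solve $LU=h$ and $LV=h'$, where
$h,h'\in C_0^\infty(\K)^4$. Then $\int h\cdot V\,dx=\B(U,V)=\int h'\cdot U\,dx$. Inserting
(\ref{dual}) on both sides, we obtain $G'(x,\xi)=G(\xi,x)^t$.

3) By Green's formula, $LU$ is the functional $V\mapsto\int((f+\nabla g)\cdot v+gq)\,dx$ on
pairs vanishing near the vertex. This extends to $E_{-\beta}$ by density, because
$U\in E_\beta$ and Taylor's formula give $\rho^{\beta+1}(f+\nabla g)\in L_2$ and
$\rho^\beta g\in L_2$. The assertion is now (\ref{dual}) for $G'$.
\end{pf}

\subsection{Pointwise bounds for Green's matrix}

In this subsection $m=|\alpha|+\delta_{i,4}$ and $m'=|\gamma|+\delta_{j,4}$.

\begin{Th}\label{estimate}
Let $\Lambda_-<s<\Lambda_+$. If $0<a\le|x|/4$, $0<b\le|\xi|/4$, and the sets $\K(x,a)$ and
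$\K(\xi,b)$ are disjoint, then {\em (\ref{main})} holds with a constant independent of
$x$, $\xi$, $a$ and $b$.
\end{Th}

\begin{pf}
Let $\omega=\K(x,a)$. By (\ref{def}) with $\chi$ supported in $\K(\xi,b)$, the pair
$W=\partial_\xi^\gamma G_j(\cdot,\xi)$ is a null solution in $\omega$. Choose a functional $F$
of norm $1$ on $E(\omega)$ such that $F(W)=\|W\|_\omega$. By (\ref{shell}), its norm on
$E_\beta$ is at most $c|x|^{-\beta}$. Let $V\in E_{-\beta}$ solve $LV=F$. Then $V$ is a null
solution in $\K(\xi,b)$. By (\ref{shell}) and Theorem \ref{solve},
\[
\|V\|_{\K(\xi,b)}\le c\,|\xi|^\beta\|V\|_{E_{-\beta}}\le c\,(|x|/|\xi|)^{s+1/2}.
\]
Differentiating (\ref{dual}) with $F$ fixed, we get $F(W)=\partial^\gamma V_j(\xi)$. Lemma
\ref{local}, applied to $W$ and then to $V$, yields
\[
|\partial^\alpha W_i(x)|\le c\,w_m(x,a)\,|\partial^\gamma V_j(\xi)|
\le c\,w_m(x,a)\,w_{m'}(\xi,b)\,(|x|/|\xi|)^{s+1/2}.
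\]
This is (\ref{main}).
\end{pf}

The estimates of \cite[Theorems 4.5 and 4.6]{mr} follow by a choice of $a$, $b$ and $s$.
Let $k(x)$ be the index of an edge nearest to $x$, and put
\[
\Theta=\prod_k\Big(\frac{r_k(x)}{|x|}\Big)^{\sigma_k(m)}
\Big(\frac{r_k(\xi)}{|\xi|}\Big)^{\sigma_k(m')}.
\]

\begin{Co}\label{cases}
Outside the diagonal, the edges and the vertex, $G$ is smooth up to the sides in both
variables. With $d=|x-\xi|$, the quantity
$|\partial_x^\alpha\partial_\xi^\gamma G_{i,j}(x,\xi)|$ is bounded by a constant times
\[
\begin{array}{ll}
|x|^{\Lambda_--m+\epsilon}\,|\xi|^{-\Lambda_--1-m'-\epsilon}\,\Theta
 & \mbox{if }|x|\ge2|\xi|,\\[1mm]
|x|^{\Lambda_+-m-\epsilon}\,|\xi|^{-\Lambda_+-1-m'+\epsilon}\,\Theta
 & \mbox{if }|\xi|\ge2|x|.
\end{array}
\]
For $|x|/2<|\xi|<2|x|$ it is bounded by a constant times
\[
\begin{array}{ll}
d^{-1-m-m'} & \mbox{if }d<\min(r(x),r(\xi)),\\[1mm]
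d^{-1-m-m'}\,\big(r(x)/d\big)^{\sigma_{k(x)}(m)}\,\big(r(\xi)/d\big)^{\sigma_{k(\xi)}(m')}
 & \mbox{if }d\ge\min(r(x),r(\xi)).
\end{array}
\]
\end{Co}

\begin{pf}
Take $a=\frac14\min(|x|,d)$ and $b=\frac14\min(|\xi|,d)$. In the first two cases
$a\asymp|x|$ and $b\asymp|\xi|$, and we choose $s=\Lambda_-+\epsilon$ and
$s=\Lambda_+-\epsilon$, respectively. In the last two cases $a\asymp b\asymp d$. In the third
case all edge factors equal $1$. In the fourth we have $r(x),r(\xi)\le2d$. Moreover,
$r_k(x)\asymp|x|$ for $k\ne k(x)$, and likewise for $\xi$, so only the nearest edges
contribute. Smoothness up to the sides follows because all derivatives are locally bounded
there.
\end{pf}

It remains to write the last row of $G$ as a divergence. By part 2) of Theorem \ref{green},
the following theorem gives the corresponding statement for the last column as well.

\begin{Th}\label{div}
For $j=1,\dots,4$ we have $G_{4,j}=-\nabla_x\cdot P_j+Q_j$, where $P_j(x,\xi)\cdot n=0$ for
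$x$ on the sides, and
\[
|\partial_x^\alpha\partial_\xi^\gamma P_j(x,\xi)|\le c\,|x-\xi|^{-1-|\alpha|-m'},\qquad
|\partial_x^\alpha\partial_\xi^\gamma Q_j(x,\xi)|\le c\,r(\xi)^{-2-|\alpha|-m'}
\]
for $|x-\xi|<\min(r(x),r(\xi))$.
\end{Th}

\begin{pf}
Take a Whitney covering of $\K$ relative to the edges. It consists of sets $\omega_l$ of radius
$\varrho_l$ and of bounded overlap, each a ball or a half-ball with its flat part on a side.
We choose the radii so that the concentric set $8\omega_l$ is again such a subset of $\K$, lies
in a shell $R/2<|x|<2R$, and satisfies $r\asymp\varrho_l$. Let $\psi_l$ be a subordinate
partition of unity, and let $\chi_l$ equal $1$ on $2\omega_l$ and $0$ outside $3\omega_l$. The
derivatives of order $|\nu|$ of these functions are $O(\varrho_l^{-|\nu|})$.

Let $4\pi N_l(x,y)=|x-y|^{-1}$ for a ball, and $4\pi N_l(x,y)=|x-y|^{-1}+|x-y^*|^{-1}$ for a
half-ball, where $y^*$ is the mirror image of $y$. For $\xi\in\omega_l$ and $x\in3\omega_l$ put
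\[
\Pi_l(x,\xi)=\int\nabla_xN_l(x,y)\,\chi_l(y)\,G_{4,j}(y,\xi)\,dy .
\]
Then $-\nabla_x\cdot\Pi_l=\chi_lG_{4,j}$, and $\Pi_l\cdot n=0$ on the flat part. We claim that
\begin{equation}\label{pi}
|\partial_x^\alpha\partial_\xi^\gamma\Pi_l(x,\xi)|\le c\,d^{-1-|\alpha|-m'},
\qquad d=|x-\xi|\le4\varrho_l .
\end{equation}
Let $\eta$ be a standard cut-off function equal to $1$ on $B(x,d/4)$ and supported in
$B(x,d/2)$. We split the integral by means of $1=\eta+(1-\eta)$ and keep $\eta$ fixed when
differentiating.

By Theorem \ref{estimate}, the density $\eta\chi_l\,\partial_\xi^\gamma G_{4,j}(\cdot,\xi)$ has
derivatives of order $|\nu|$ bounded by $c\,d^{-2-m'-|\nu|}$. After scaling to $d=1$, the
Schauder estimates for the Laplacian in the whole space, or in a half-space with the Neumann
condition, give (\ref{pi}) for the first part.

Now apply $\partial_x^\alpha$ to the second part. Each component has the form
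$\int g(y)\,G_{4,j}(y,\xi)\,dy$, where $g$ is a component of
$(1-\eta)\chi_l\,\partial_x^\alpha\nabla_xN_l(x,\cdot)$. We have
\[
|\partial^\nu g|\le c\,d^{-2-|\alpha|-|\nu|},\qquad \|g\|_{L_2}\le c\,d^{-1/2-|\alpha|}.
\]
By (\ref{dual}), the integral equals $V_j(\xi)+\delta_{j,4}\,g(\xi)$, where $V\in E_{-\beta}$
solves $LV=(0,g)$. Theorem \ref{solve} and (\ref{shell}) give
$\|V\|_{8\omega_l}\le c\|g\|_{L_2}$. So (R), applied at $\xi$ with radius $d$, gives
(\ref{pi}) for the second part.

Finally, put $P_j=\sum_l\psi_l(\xi)\chi_l(x)\Pi_l(x,\xi)$. Its normal component vanishes on the
sides, and its estimate follows from (\ref{pi}). The remainder is
\[
Q_j=\sum_l\psi_l(\xi)\Big(\big(1-\chi_l(x)^2\big)G_{4,j}(x,\xi)
+\nabla\chi_l(x)\cdot\Pi_l(x,\xi)\Big).
\]
The $l$-th term vanishes unless $\xi\in\omega_l$ and $x\notin2\omega_l$. For such points,
$\K(x,a)$ and $\K(\xi,a)$ are disjoint if $a$ is a small fixed multiple of $\varrho_l$. The
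condition $|x-\xi|<\min(r(x),r(\xi))$ implies $|x|\asymp|\xi|$ and
$r(x)\asymp r(\xi)\asymp\varrho_l$. Also $d\ge\varrho_l$ where $\nabla\chi_l(x)\ne0$. Hence the
estimate of $Q_j$ follows from Theorem \ref{estimate} and (\ref{pi}).
\end{pf}

\begin{Rem}\label{counter}
Both corrections mentioned in the introduction are necessary.

1) Let both sides at $M_k$ have type 1, or both type 2, and let the angle satisfy
$\pi/2<\theta<\pi$. The definition in \cite[Section 4.2]{mr} assigns to this edge the exponent
$\re\lambda_2>1$. Put $h=r^{\pi/\theta}\sin(\pi\varphi/\theta)$ for type 1 and
$h=r^{\pi/\theta}\cos(\pi\varphi/\theta)$ for type 2. Then $U=(\nabla h,0)$ is a null solution
near any point $z\in M_k$, and $\nabla u$ is unbounded there.

Let $\chi$ be a cut-off function with small support, equal to $1$ near $z$. By (\ref{comm}),
the functional $F=L(\chi U)$ is bounded by the suprema of $|v|$, $|\nabla v|$ and $|q|$ on the
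support of $\nabla\chi$. By (\ref{dual}) for $G'$, the value $u_i(x)$ for $x$ near $z$ is
obtained by applying $F$ to the $i$-th row of $G(x,\cdot)$. If Corollary \ref{cases} held with
$\mu_k>1$, then $\nabla u$ would be bounded near $z$, a contradiction. The correct exponent is
$\mu_k=\pi/\theta-1$.

2) In part 3) of Theorem \ref{green}, the condition $U\in E_\beta$ holds automatically if
$\beta>-1/2$ or if $U$ vanishes near the vertex. It cannot be omitted in general. Take the
Dirichlet problem, $\beta<-3/2$, $u=0$, and $p\in C_0^\infty(\bar\K)$ equal to $1$ near the
vertex. The right-hand side of the formula then belongs to $E_\beta$, whereas $U$ does not.
\end{Rem}

\end{document}
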